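\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Esp}{E_{sp}}
\newcommand{\Pe}{P_{\mathbf e}}
\newcommand{\EX}{\mathbf E}
\newcommand{\ee}{\mathsf e}
\newcommand{\rr}{\mathsf r}
\newcommand{\ent}{\mathsf h}
\newcommand{\RF}{\mathcal R}
\title{The Order of the Prefactor in the Sphere Packing Bound, With and Without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sphere packing bound (SPB) with the prefactor $\Omega(n^{-(1+\rho)/2})$, where $-\rho$ is the slope of the sphere packing exponent, is proved for all codes on an arbitrary stationary product channel at almost every rate. No symmetry, constant composition, or finiteness hypothesis is needed, and the bound has a non-stationary version. At the remaining rates the prefactor is at least $n^{-1/2-\rho-o(1)}$. With feedback, the prefactor is shown to be polynomial at almost every rate and $e^{-O(\sqrt n)}$ in general, again for arbitrary alphabets. None of these four orders can be improved as a general statement.
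\end{abstract}

\tableofcontents

\section{Introduction}
The sphere packing bound (SPB) says that the error probability of a length $n$, rate $R$ code is at least $e^{-n\Esp(R)}$ times a subexponential prefactor. It was proved for finite input sets by Shannon, Gallager, and Berlekamp \cite{SGB} and by Haroutunian \cite{H68}, and for general product channels by Augustin \cite{A69,A78}. Nakibo\u{g}lu \cite[Thm.~2]{NB} obtained a polynomial prefactor for product channels with arbitrary alphabets, but not one of the right degree.

The expected order is $n^{-(1+\rho)/2}$, where $-\rho$ is the slope of $\Esp$ at $R$. Altu\u{g} and Wagner \cite{AWrc} showed that this order is achievable above the critical rate on nonsingular discrete channels. Matching converses are known for symmetric channels \cite{AWsym,N20}, for Gaussian channels \cite{N20}, and for constant composition codes \cite{AWsp,N20}. Removing the symmetry assumptions on the channel and the code is identified in \cite{N20} as the main challenge in this line of work. The usual reduction to a single composition does not suffice, because it loses a power of $n$.

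Much less is known with feedback. Dobrushin \cite{D62} established the SPB for symmetric channels, and the exponent of Haroutunian's general bound \cite{H77} is usually larger than $\Esp$. For arbitrary discrete channels the prefactor of \cite[Thm.~3]{NB} is $e^{-O(n^{3/4}\ln n)}$. The best prefactor we know of is $e^{-O(n^{2/3}\ln n)}$, which was sketched by Augustin \cite[Thm.~41.7]{A78} and proved in \cite{NE}. For general alphabets even the exponent was left as a conjecture, see \cite[Cor.~41.9]{A78} and \cite[\S V-D]{NB}.

One would like the prefactor $n^{-(1+\rho)/2}$ to hold for every channel and every rate, with or without feedback. We prove that it holds without feedback at almost every rate, show that both qualifications are necessary, and determine the worst case order in the other situations.

\subsection{The Notation}
We identify measures with their densities with respect to a common dominating measure, which we omit from integrals. The total variation norm is $\|\cdot\|$, and $H^2(\mu,\nu)=\int(\sqrt\mu-\sqrt\nu)^2$. For probability measures $\|\mu-\nu\|\le 2H(\mu,\nu)$, and $H^2$ is subadditive over products. The Kullback--Leibler divergence is $D$, and $D_\beta(w\|q)=\frac1{\beta-1}\ln\int w^\beta q^{1-\beta}$ for $\beta\in(0,1)$. Minima and maxima are denoted by $\wedge$ and $\vee$.

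The letters $K$ and $c$ stand for positive constants that may change from line to line. Until \S\ref{sec:tight}, they and the threshold $n_0$ depend only on the parameters $a,b,\delta,B$ of Definition~\ref{def:adm}, and on $\kappa$ when regularity is assumed.

\subsection{The Channel Model and Channel Coding Problem}
A \emph{channel} $W$ assigns a probability measure $W(x)$ on a measurable output space to each element $x$ of an input set. It is \emph{discrete} if both the input set and the output space are finite. The \emph{product channel} $W_{[1,n]}$ maps $(x_1,\dots,x_n)$ to $\bigotimes_t W_t(x_t)$, and it is \emph{stationary} if all $W_t$ are the same.

An $(M,L)$ \emph{code} assigns an input sequence to each of $M$ messages and, measurably, a list of at most $L$ messages to each output sequence. We write $P_m$ for the probability that $m$ is not on the list when $m$ is sent, and $\Pe=\frac1M\sum_mP_m$. In a code \emph{with feedback}, the input $x_t$ may depend on the message and on the past outputs. We require only that $W_t(x_t)$ be a transition probability as a function of those outputs.

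\subsection{Overview and Main Contributions}
For stationary channels with arbitrary alphabets we obtain the following prefactors. Admissible and regular rates are defined in \S\ref{sec:exponent}. For a channel of finite capacity, the admissible rates fill the open interval on which $0<\Esp<\infty$. Almost every admissible rate is regular, and for a discrete channel all but finitely many are.
\begin{center}
\begin{tabular}{l|c|c}
 & regular rates & all admissible rates\\ \hline
without feedback (Theorem \ref{thm:product}) & $\Omega(n^{-(1+\rho)/2})$ & $n^{-1/2-\rho-o(1)}$\\
with feedback (Theorem \ref{thm:feedback}) & $n^{-O(1)}$ & $e^{-O(\sqrt n)}$
\end{tabular}
\end{center}
In \S\ref{sec:length}, we bound the Hellinger length of the path of R\'enyi centers. Both converses rest on this bound. In \S\ref{sec:product}, we prove the first row of the table, allowing non-stationary channels. In \S\ref{sec:feedback}, which can be read without \S\ref{sec:product}, we prove the second row. The upper left entry is tight by \cite{AWrc}, and in \S\ref{sec:tight} we show that the other three are. In \S\ref{sec:discussion}, we list what remains open.

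\section{General Preliminaries}
\subsection{The R\'enyi Capacity and Center}
The order $\beta$ R\'enyi capacity of $W$ is equal to its R\'enyi radius, and we may take this as the definition:
\begin{equation}\label{eq:radius}
C_{\beta,W}=\inf\nolimits_q\sup\nolimits_xD_\beta(W(x)\|q).
\end{equation}
\begin{lemma}[{\cite{NA}, \cite[Thm.~1, Lemmas 8, 10, 11, 16]{NB}}]\label{lem:known}
Let $C_{1/2,W}$ be finite and $\beta\in(0,1)$.
\begin{enumerate}[(a)]
\item $C_{\beta,W}$ is finite. The infimum in \eqref{eq:radius} is attained by a unique probability measure $q_{\beta,W}$, the R\'enyi center, which is continuous in $\beta$ for the total variation norm.
\item $C_{\beta,W}$ is nondecreasing and $\frac{1-\beta}\beta C_{\beta,W}$ is nonincreasing in $\beta$.
\item The R\'enyi capacity is additive over product channels.
\item For $w=W(x)$, let the \emph{tilted} probability measure $v_\beta$ be proportional to $w^\beta q_{\beta,W}^{1-\beta}$. Then $D(v_\beta\|w)$ is continuous in $\beta$.
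\end{enumerate}
\end{lemma}
By part (b), $(1-\beta)C_{\beta,W}\le C_{1/2,W}$. Moreover, $C_{\beta,W}$ is Lipschitz on each compact subinterval of $(0,1)$, with a constant determined by the interval and a bound on $C_{1/2,W}$. Substitution gives
\begin{equation}\label{eq:tilt}
\tfrac\beta{1-\beta}D(v_\beta\|w)+D(v_\beta\|q_{\beta,W})=D_\beta(w\|q_{\beta,W})\le C_{\beta,W}.
\end{equation}
For $\beta$ in a compact subinterval of $(0,1)$ and positive reals $x,y$, we have
\begin{equation}\label{eq:moment}
(1+|\ln\tfrac xy|^3)\,x^\beta y^{1-\beta}\le K(x+y).
\end{equation}
The normalizing constant of $v_\beta$ lies in $[e^{-C_{1/2,W}},1]$. Thus \eqref{eq:moment} bounds the third absolute moments of $\ln(w/q_{\beta,W})$, $\ln(v_\beta/w)$, and $\ln(v_\beta/q_{\beta,W})$ under $v_\beta$, uniformly in the input.

We also use the Berry--Esseen theorem. If $\xi_t$ are independent and centered with total variance $s^2$, then the distribution function of $\sum\xi_t/s$ is within $\sum\EX|\xi_t|^3/s^3$ of the standard normal one.

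\subsection{The Sphere Packing Exponent}\label{sec:exponent}
Given $W_1,\dots,W_n$, we write $q_{\beta,t}=q_{\beta,W_t}$ and normalize by the block length:
\[
C_\beta=\tfrac1n\sum\nolimits_tC_{\beta,W_t},\qquad \Esp(R)=\sup\nolimits_{\beta\in(0,1)}\tfrac{1-\beta}\beta(C_\beta-R).
\]
The \emph{gap function} of a pair of reals $(R,E)$ is
\[
g(\beta)=R+\tfrac\beta{1-\beta}E-C_\beta .
\]
\begin{definition}\label{def:adm}
Fix $0<a<b<1$, $\delta\in(0,1]$, and $B<\infty$. The pair $(R,E)$ is \emph{admissible} if $R$, $E$, and all $C_{1/2,W_t}$ are at most $B$, and
\[
C_a\le R-\delta,\qquad \tfrac{1-b}bC_b\le E-\delta,\qquad g\ge0\ \text{ on }[a,b].
\]
A rate $R$ is \emph{admissible} if $(R,\Esp(R))$ is. It is \emph{regular} if, in addition, there are $\kappa>0$ and $\alpha\in[a,b]$ such that the gap function of this pair satisfies
\begin{equation}\label{eq:regular}
g(\beta)\ge\kappa(\beta-\alpha)^2\qquad\forall\beta\in[a,b].
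\end{equation}
\end{definition}
By Lemma \ref{lem:known}(b), an admissible pair has $g\ge\delta$ outside $(a,b)$, and hence $E\ge\Esp(R)$. If $E=\Esp(R)$, the supremum defining $\Esp(R)$ is attained, exactly at the zeros of $g$. We let $\rho$ be the largest value of $\frac{1-\beta}\beta$ over these zeros, so that $-\rho$ is the left derivative of $\Esp$ at $R$. At a regular rate the only zero is $\alpha$, and $\rho=\frac{1-\alpha}\alpha$.

For a stationary channel, we call a rate admissible or regular if it is so for some choice of the parameters. Thus $R$ is admissible iff $R>\lim_{\beta\downarrow0}C_\beta$ and $\Esp(R)>\lim_{\beta\uparrow1}\frac{1-\beta}\beta C_\beta$. If the channel capacity $C$ is finite, this means $\lim_{\beta\downarrow0}C_\beta<R<C$.

\begin{lemma}\label{lem:ae}
For a stationary channel, almost every admissible rate is regular. For a discrete one, all but finitely many are.
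\end{lemma}
\begin{proof}
The convex function $\Esp$ has a second order Taylor expansion at almost every admissible rate. For a discrete channel, $\Esp$ is definable in the real exponential field, which is o-minimal \cite{Wilkie}. It is therefore twice continuously differentiable outside a finite set \cite[Ch.~7]{vdD}.

So suppose that $\Esp(R+s)\le\Esp(R)-\rho s+\kappa_1s^2$ for small $|s|$. Let $\beta\in[a,b]$ and $\rho'=\frac{1-\beta}\beta$. Since $\rho'(C_\beta-R-s)\le\Esp(R+s)$, we get $\rho'g(\beta)\ge(\rho-\rho')s-\kappa_1s^2$. Taking $s$ to be a small fixed multiple of $\rho-\rho'$ gives \eqref{eq:regular}.
\end{proof}

\section{The Length of the Path of R\'enyi Centers}\label{sec:length}
Let $\bar H(\beta,\beta')^2=\frac1n\sum_tH^2(q_{\beta,t},q_{\beta',t})$. The following lemma strengthens the continuity in Lemma \ref{lem:known}(a) to rectifiability. It also shows that the centers move at bounded speed where $g$ vanishes.

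\begin{lemma}\label{lem:length}
Let $(R,E)$ be admissible. Then $\sqrt g$ is $K$-Lipschitz on $[a,b]$. If $a\le\beta_0<\dots<\beta_k\le b$ and $\beta_k-\beta_0\le\epsilon$, then
\begin{equation}\label{eq:length}
\Big(\sum\nolimits_{i=1}^k\bar H(\beta_{i-1},\beta_i)\Big)^2\le K\epsilon\big(\epsilon+\sqrt{g(\beta_0)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $I=[\frac a2,\frac{1+b}2]$ and $p=1-\frac a4$. We first treat a single component channel, with capacities $C_\beta$ and centers $q_\beta$. Take $\beta_0$ and $\beta_1=\beta_0+\epsilon$ in $I$, and put $\nu_i=e^{C_{\beta_i}}q_{\beta_i}$. Then $\int w^{\beta_i}\nu_i^{1-\beta_i}\ge1$ for every $w=W(x)$. For $\theta\in[0,1]$, define
\[
\beta_\theta=\beta_0+\theta\epsilon,\qquad \nu_\theta=((1-\theta)\nu_0^p+\theta\nu_1^p)^{1/p},\qquad f(\theta)=w^{\beta_\theta}\nu_\theta^{1-\beta_\theta}.
\]
Consider a point where the densities are positive. Let $u=\ln(w/\nu_\theta)$, $r=\frac{d}{d\theta}\ln\nu_\theta^p$, and $\ell=(1-\beta_\theta)/p\in[c,1-c]$. Differentiating twice and maximizing over $r$, we get
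\[
f''/f=\epsilon^2u^2+2\epsilon r(\ell u-\tfrac1p)-\ell(1-\ell)r^2\le K\epsilon^2(1+u^2).
\]
By \eqref{eq:moment}, $f(\frac12)\ge\frac12(f(0)+f(1))-K\epsilon^2(w+\nu_0+\nu_1)$. This extends to vanishing densities by continuity. Hence, with $\beta=\beta_{1/2}$, we have $\int w^\beta\nu_{1/2}^{1-\beta}\ge1-K\epsilon^2$ for every input. Using $\nu_{1/2}/\|\nu_{1/2}\|$ in \eqref{eq:radius} yields $\|\nu_{1/2}\|\ge e^{C_\beta}-K\epsilon^2$.

On the other hand, since $p<1$, the power mean satisfies $\nu_{1/2}\le\frac12(\nu_0+\nu_1)-c(\sqrt{\nu_0}-\sqrt{\nu_1})^2$. Therefore
\[
cH^2(\nu_0,\nu_1)\le\tfrac12(e^{C_{\beta_0}}+e^{C_{\beta_1}})-e^{C_\beta}+K\epsilon^2 .
\]
The capacity is bounded and Lipschitz on $I$, so this gives $cH^2(q_{\beta_0},q_{\beta_1})\le C_{\beta_0}+C_{\beta_1}-2C_\beta+K\epsilon^2$.

Now we average over the components. For a suitable constant $K_0$, the function $U(\beta)=C_\beta+K_0\beta^2$ satisfies $U(\beta_0)+U(\beta_1)-2U(\beta_{1/2})\ge c\bar H(\beta_0,\beta_1)^2$. Thus $U$ is convex on $I$. With primes denoting right derivatives,
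\begin{equation}\label{eq:increment}
\bar H(\beta_0,\beta_1)^2\le K(\beta_1-\beta_0)(U'(\beta_1)-U'(\beta_0)).
\end{equation}
The function $g+U$ has a bounded second derivative on $I$. Hence $0\le g(\beta+s)\le g(\beta)+g'(\beta)s+Ks^2$ for $\beta\in[a,b]$ and $|s|\le c$. As $g$ is bounded, this implies $|g'|\le K\sqrt g$, so $\sqrt g$ is $K$-Lipschitz on $[a,b]$.

Finally, for the points in the statement, $U'(\beta_k)-U'(\beta_0)\le K\epsilon+|g'(\beta_k)|+|g'(\beta_0)|\le K(\epsilon+\sqrt{g(\beta_0)})$. Then \eqref{eq:length} follows from \eqref{eq:increment} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The SPB for Product Channels}\label{sec:product}
\begin{theorem}\label{thm:product}
Let $R$ be admissible for a possibly non-stationary product channel $W_{[1,n]}$, and let $n\ge n_0$. Then every $(M,L)$ code with $M/L\ge e^{nR}$ satisfies
\begin{equation}\label{eq:allrates}
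\Pe\ge\tfrac1{K\sqrt n}\,e^{-n\Esp\left(R-\frac{\ln Kn}n\right)}.
\end{equation}
If $R$ is regular, then
\begin{equation}\label{eq:sharp}
\Pe\ge\tfrac1K\,n^{-\frac{1+\rho}2}e^{-n\Esp(R)}.
\end{equation}
\end{theorem}
For a stationary channel, the right side of \eqref{eq:allrates} is $n^{-1/2-\rho-o(1)}e^{-n\Esp(R)}$, because $-\rho$ is the left derivative of $\Esp$.

Before the proof, we note a consequence for discrete channels. In \cite{AWrc}, a discrete channel is called nonsingular at $R$ if some input distribution attaining the random coding exponent at $R$ has in its support two letters $x,x'$ with $0<W(y|x)<W(y|x')$ for some $y$. For such a channel and a rate between the critical rate and the capacity at which $\Esp$ is differentiable, \cite[Thm.~2(ii)]{AWrc} gives codes with $\Pe=O(n^{-(1+\rho)/2}e^{-n\Esp(R)})$. Combining this with Lemma \ref{lem:ae} and \eqref{eq:sharp} gives the following.

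\begin{corollary}
On a discrete stationary product channel, at all but finitely many rates $R$ between the critical rate and the capacity at which the channel is nonsingular, the least error probability of an $(\lceil e^{nR}\rceil,1)$ code is $\Theta(n^{-(1+\rho)/2}e^{-n\Esp(R)})$.
\end{corollary}
The nonsingularity condition is automatic when all transition probabilities are positive.

\subsection{An Envelope of the R\'enyi Centers}
Each codeword will be tested against a center of its own order. We need a single measure of small mass that dominates all of these centers. Let $Q_\beta=\bigotimes_tq_{\beta,t}$ and
\[
N=1+\sqrt n\int_a^be^{-ng(\beta)/4}\,d\beta .
\]
For nonnegative weights with $\pi_a+\pi_b\le1$, let $\tilde q_{\beta,t}=(1-\pi_a-\pi_b)q_{\beta,t}+\pi_aq_{a,t}+\pi_bq_{b,t}$ and $\tilde Q_\beta=\bigotimes_t\tilde q_{\beta,t}$.

\begin{lemma}\label{lem:envelope}
Let $(R,E)$ be admissible. There is a measure $\mathsf Q$ with $\|\mathsf Q\|\le KN$ such that $\mathsf Q\ge e^{-ng(\beta)}Q_\beta$ and $\mathsf Q\ge n^{-1/2}\tilde Q_\beta$ for all $\beta\in[a,b]$.
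\end{lemma}
\begin{proof}
A continuous path of probability measures of total variation length $\ell$ is dominated by a measure of mass at most $1+\ell$. For finitely many points of the path, this follows from $\max_i\mu_i\le\mu_0+\sum_i|\mu_i-\mu_{i-1}|$. It extends to a countable dense set by monotone convergence, and to the whole path by continuity.

Divide $[a,b]$ into $\lceil\sqrt n\rceil$ equal cells, and let $G$ be the minimum of $ng$ on one cell. By Lemma \ref{lem:length}, $ng\le2G+K$ on that cell. Since $\|Q_\beta-Q_{\beta'}\|\le2\sqrt n\bar H(\beta,\beta')$, the same lemma bounds the length of $Q_\beta$ over the cell by $K(1+G)^{1/4}$. So on the cell, the measures $e^{-ng(\beta)}Q_\beta$ are dominated by one of mass at most
\[
K(1+G)^{1/4}e^{-G}\le Ke^{-G/2}\le K\sqrt n\int_{\rm cell}e^{-ng/4}.
\]
We add these measures over the cells.

By the joint convexity of $H^2$, the Hellinger increments of $\tilde q_{\beta,t}$ are at most those of $q_{\beta,t}$. Thus the whole path $\tilde Q_\beta$ has length at most $K\sqrt n$ by \eqref{eq:length}, and the second requirement adds a mass of at most $K$.
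\end{proof}

\subsection{A Non-asymptotic SPB for Product Channels}
\begin{lemma}\label{lem:product}
If $(R,E)$ is admissible and $n\ge n_0$, then every $(M,L)$ code on $W_{[1,n]}$ satisfies
\[
e^{nE}\Pe+KN\tfrac LMe^{nR}\ge\tfrac1{K\sqrt n}.
\]
\end{lemma}
\begin{proof}
Let $K_1=\frac B{a(1-b)}$ and $A=(K_1+1)/\delta$. Take $\mathsf Q$ from Lemma \ref{lem:envelope} with $\pi_a=A\tau$ and $\pi_b=\tau$, where $\tau$ is a small constant that is chosen below and does not depend on the code. We show that the output distribution $\mathsf W=\bigotimes_tw_t$ of every codeword satisfies
\begin{equation}\label{eq:overlap}
\int(e^{nE}\mathsf W)\wedge(e^{nR}\mathsf Q)\ge\tfrac1{K\sqrt n}.
\end{equation}
This suffices. If $\mathcal D_m$ is the event that $m$ is on the list, then $e^{nE}P_m+e^{nR}\mathsf Q(\mathcal D_m)$ is at least the integral in \eqref{eq:overlap}, and $\sum_m\mathsf Q(\mathcal D_m)\le L\|\mathsf Q\|$.

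Let $v_{\beta,t}$ be the tilted measure for $w_t$, and put
\[
\ee(\beta)=\tfrac1n\sum\nolimits_tD(v_{\beta,t}\|w_t),\qquad \rr(\beta)=\tfrac1n\sum\nolimits_tD(v_{\beta,t}\|q_{\beta,t}).
\]
By \eqref{eq:tilt}, every term of these sums is at most $K_1$ on $[a,b]$, and $\ee(b)\le E-\delta$ and $\rr(a)\le R-\delta$. If $\ee(a)\ge E$, then Lemma \ref{lem:known}(d) provides a $\beta\in[a,b]$ with $\ee(\beta)=E$. For this order, $\rr(\beta)\le R-g(\beta)$ by \eqref{eq:tilt}. We then let $\sigma_t^2$ be the variance of $\ln(w_t/q_{\beta,t})$ under $v_{\beta,t}$, and $\sigma^2=\frac1n\sum_t\sigma_t^2$.

\emph{Case 1: $\ee(a)\ge E$ and $\sigma\ge\tau\delta/2$.} Let $V=\bigotimes_tv_{\beta,t}$, and let $S$ be $\sum_t\ln(w_t/q_{\beta,t})$ minus its mean under $V$. Then, $V$-almost surely,
\[
\ln(V/\mathsf W)=nE-(1-\beta)S,\qquad \ln(V/Q_\beta)=n\rr(\beta)+\beta S.
\]
The third moments of the summands are bounded, and $\sigma$ is bounded above and below. By the Berry--Esseen theorem, there is a constant $T$ such that $V(|S|\le T)\ge n^{-1/2}$ for $n\ge n_0$. On this event, $e^{-T}V$ is at most both $e^{nE}\mathsf W$ and $e^{nR-ng(\beta)}Q_\beta\le e^{nR}\mathsf Q$. This proves \eqref{eq:overlap}.

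In the other two cases we use $\tilde v_t=(1-\pi_a-\pi_b)v_{\beta,t}+\pi_av_{a,t}+\pi_bv_{b,t}$ and show that
\begin{equation}\label{eq:margin}
\tilde\ee:=\tfrac1n\sum\nolimits_tD(\tilde v_t\|w_t)\le E-\tau\delta,\qquad
\tilde\rr:=\tfrac1n\sum\nolimits_tD(\tilde v_t\|\tilde q_{\beta,t})\le R-\tau\delta .
\end{equation}
The second moments of $\ln(\tilde v_t/w_t)$ and $\ln(\tilde v_t/\tilde q_{\beta,t})$ under $\tilde v_t$ are bounded. Indeed, $(x,y)\mapsto x(0\vee\ln\frac xy)^2$ is jointly convex, and $x\ln^2\frac xy\le y$ for $x\le y$. So \eqref{eq:margin} and Chebyshev's inequality show that, for $n\ge n_0$, the measure $\tilde V=\bigotimes_t\tilde v_t$ gives probability at least $\frac12$ to the event on which $\tilde V\le e^{nE}\mathsf W$ and $\tilde V\le e^{nR}n^{-1/2}\tilde Q_\beta$. This again proves \eqref{eq:overlap}.

\emph{Case 2: $\ee(a)<E$.} Take $\beta=a$. By the joint convexity of $D$, we have $\tilde\ee\le E-\tau\delta$ and $\tilde\rr\le R-\delta+\tau K_1$. Thus \eqref{eq:margin} holds if $\tau$ is small.

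\emph{Case 3: $\ee(a)\ge E$ and $\sigma<\tau\delta/2$.} Convexity gives $\tilde\rr\le R+\tau K_1-A\tau\delta=R-\tau$. To bound $\tilde\ee$, fix $t$ and write $v=v_{\beta,t}$, $v'=v_{b,t}$, $\mathcal A=\{\tau v'>v\}$, and $\eta_t=v'(\mathcal A)$. Then
\begin{align*}
D(v'\|w_t)&=\int_{\mathcal A}v'\ln\tfrac{v'}{w_t}+\int_{\mathcal A^c}v'\ln\tfrac{v'}v+\int_{\mathcal A^c}v'\ln\tfrac v{w_t}\\
&\ge\eta_t\ln\eta_t+(1-\eta_t)\ln(1-\eta_t)+(1-\eta_t)D(v\|w_t)-\sigma_t/\tau .
\end{align*}
We used the log-sum inequality for the first two integrals. For the third we used $v'\le v/\tau$ on $\mathcal A^c$, and the fact that $\ln(v/w_t)$ has variance at most $\sigma_t^2$ under $v$.

Hence $D(v\|w_t)-D(v'\|w_t)\le(K_1+2)\sqrt{\eta_t}+\sigma_t/\tau$. The left side has average at least $\delta$, and $\sigma/\tau<\delta/2$. Therefore $\frac1n\sum_t\eta_t\ge c_1$, where $c_1=\delta^2/(2K_1+4)^2$ does not depend on $\tau$.

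Since $\tilde v_t(\mathcal A)\le(A+2)\tau$, the data processing inequality gives $D(v'\|\tilde v_t)\ge\eta_t\ln\frac1{(A+2)\tau}-\ln2$. Any mixture $\tilde v=\sum\pi_iv_i$ satisfies $D(\tilde v\|w)=\sum\pi_iD(v_i\|w)-\sum\pi_iD(v_i\|\tilde v)$. Consequently
\[
\tilde\ee\le E+(A+1)K_1\tau-\tau\big(c_1\ln\tfrac1{(A+2)\tau}-\ln2\big),
\]
which is at most $E-\tau\delta$ for a small enough constant $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $E=\Esp(R)$. We apply Lemma \ref{lem:product} to a pair $(R-s,E')$ with $s=O(\frac{\ln n}n)$ and $0\le E'-E\le Ks$. For $n\ge n_0$, such a pair is admissible with parameters $\delta/2$ and $B+1$, provided that its gap function is nonnegative on $[a,b]$.

For \eqref{eq:allrates}, take $E'=\Esp(R-s)$. Since $N\le2\sqrt n$, the choice $e^{ns}=Kn$ with $K$ large makes the second term in Lemma \ref{lem:product} at most half of the right side.

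For \eqref{eq:sharp}, take $E'=E+\rho s+K_2s^2$. The new gap function is
\[
g(\beta)+\tfrac{\beta-\alpha}{\alpha(1-\beta)}s+\tfrac\beta{1-\beta}K_2s^2 .
\]
If $K_2$ is large, this is at least $\frac\kappa2(\beta-\alpha)^2$ on $[a,b]$. Thus $N\le K$, and now $e^{ns}=K\sqrt n$ suffices. We obtain $\Pe\ge e^{-nE'}/(K\sqrt n)$, where $nE'\le nE+\frac\rho2\ln n+K$.
\end{proof}

\subsection{Comparison with Earlier SPBs}
Testing each codeword against a center whose order is found by the intermediate value theorem goes back to \cite{SGB,A69}, and we follow \cite{NB} in this respect. Case 1 is the Berry--Esseen argument of \cite{N20}. The envelope is Shtarkov's maximized likelihood \cite{Shtarkov}, used in the meta-converse of \cite{PPV}. Tomamichel and Tan \cite{TT} used a related weighted family of output distributions at spacing $n^{-1/2}$, for a fixed error probability. The new ingredients are Lemma \ref{lem:length}, which makes the mass of the envelope bounded at regular rates, and Case 3, which removes the need for a variance hypothesis.

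The bound \cite[Thm.~2]{NB} also allows $\max_tC_{1/2,W_t}$ to grow like $\ln n$, and it needs smaller margins than Definition \ref{def:adm}. Theorem \ref{thm:product} does not replace it in those cases.

\section{The SPB for Product Channels with Feedback}\label{sec:feedback}
\begin{theorem}\label{thm:feedback}
Let $R$ be admissible for a stationary product channel with arbitrary input set and output space, and let $n\ge n_0$. Then every $(M,L)$ code with feedback and $M/L\ge e^{nR}$ satisfies
\[
\Pe\ge e^{-n\Esp(R)-K\sqrt n}.
\]
If $R$ is regular, then $\Pe\ge n^{-K}e^{-n\Esp(R)}$.
\end{theorem}
With feedback, the appropriate order changes as the outputs arrive. We therefore keep one weight for each order on a grid of spacing $\epsilon$, multiply it by the corresponding center at each step, and force neighboring weights to stay comparable. In \S\ref{sec:weights}, we show that this costs only $O(\epsilon^2)$ per step in total mass. In \S\ref{sec:potential}, we show that a smoothed minimum over the orders loses only $O(\epsilon^2)$ per step, whatever input is used. In \S\ref{sec:induction}, we combine the two estimates by induction.

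Throughout, $(R,E)$ is admissible for $W$ and $q_\beta=q_{\beta,W}$. For $\beta\in[0,1]$, let $\bar\beta$ be the nearest point of $[a,b]$, and put
\[
\gamma(\beta)=g(\bar\beta)\wedge\delta,\qquad \nu_\beta=e^{R-\gamma(\beta)/2}q_{\bar\beta}.
\]
Then $\gamma=\delta$ outside $(a,b)$, and $\sqrt\gamma$ is $K$-Lipschitz. Fix $\lambda,\alpha\in[0,1]$ such that
\begin{equation}\label{eq:lambda}
\tfrac{1-b}2\gamma(\beta)\ge\lambda(\beta-\alpha)^2\qquad\forall\beta\in[0,1].
\end{equation}
We can always take $\lambda=0$. Under \eqref{eq:regular}, we can take $\lambda=\frac{1-b}2(\kappa\wedge\delta)$.

For an input $x$, let $w=e^EW(x)$, and let $v$ be the tilted measure of order $\bar\beta$. We claim that
\begin{equation}\label{eq:drift}
\ln\int_{\{v>0\}} w^\beta\nu_\beta^{1-\beta}\ \ge\ \EX_v\ln\frac{w^\beta\nu_\beta^{1-\beta}}v\ \ge\ \lambda(\beta-\alpha)^2\qquad\forall\beta\in[0,1].
\end{equation}
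The first inequality is Jensen's. The middle term equals
\[
\beta\big(E-D(v\|W(x))\big)+(1-\beta)\big(R-\tfrac{\gamma(\beta)}2-D(v\|q_{\bar\beta})\big).
\]
On $[a,b]$, it is at least $(1-\beta)(g-\gamma/2)\ge\frac{1-b}2\gamma$ by \eqref{eq:tilt}. It is affine on $[0,a]$ and on $[b,1]$, and by \eqref{eq:tilt} and admissibility it is at least $\delta/2$ at $0$ and at $1$. The claim now follows from \eqref{eq:lambda}.

\subsection{The Weights of the Orders}\label{sec:weights}
Let $\epsilon=1/J$ for an integer $J$, and $\beta_j=j\epsilon$ for $0\le j\le J$. Write $\nu_j=\nu_{\beta_j}$ and $\gamma_j=\gamma(\beta_j)$. Put $d_j=(\sqrt{\nu_{j+1}}-\sqrt{\nu_j})^2$ for $0\le j<J$, and $d_j=0$ for other $j$. We enlarge the centers slightly:
\[
p_j=\nu_j+A(d_{j-2}+d_{j-1}+d_j+d_{j+1}),\qquad A=\tfrac{240}{1-b}.
\]
Let $\omega_j=\epsilon(\epsilon+\sqrt{\gamma_j})$. By Lemma \ref{lem:length}, $\int d_i\le K\omega_j$ and $|\gamma_i-\gamma_j|\le K\omega_j$ whenever $|i-j|\le2$. Hence, for $|i-j|=1$,
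\begin{equation}\label{eq:p}
\|p_j\|\le e^{R-\gamma_j/2}+K\omega_j,\qquad \big|\|p_i\|-\|p_j\|\big|\le K\omega_j,\qquad H^2(p_i,p_j)\le K\omega_j .
\end{equation}

Call a weight vector $Q\in[0,\infty)^{J+1}$ \emph{balanced} if $Q_j\ge Q_i/8$ whenever $|i-j|=1$. The least balanced vector above $Q$ is given by $(\RF Q)_j=\max_i8^{-|i-j|}Q_i$. On observing an output $y$, we replace $Q$ by $\RF(Qp)$, where $Qp=(Q_jp_j(y))_j$.

To measure the size of $Q$, let $f(r)=r^2/32$ for $0\le r\le8$ and $f(r)=r/2-2$ for $r\ge8$. Put $F(x,y)=xf(y/x)$, with $F(0,y)=y/2$, and
\[
\Psi(Q)=\sum\nolimits_j\Big(Q_j+\sum\nolimits_{i:|i-j|=1}F(Q_j,Q_i)\Big).
\]
Since $0\le F(x,y)\le y/2$, we have $\sum_jQ_j\le\Psi(Q)\le2\sum_jQ_j$.

\begin{lemma}\label{lem:mass}
$\Psi(\RF Q)\le\Psi(Q)$ for every $Q$. If $Q$ is balanced, then $\int\Psi(\RF(Qp))\le e^{R+K\epsilon^2}\Psi(Q)$.
\end{lemma}
\begin{proof}
We have $\partial_yF\le\frac12$ and $\partial_xF=-(\frac yx\wedge8)^2/32$. Thus $\partial\Psi/\partial Q_j\le1-2+2\cdot\frac12=0$ as long as $Q_j\le Q_i/8$ for a neighbor $i$. One sweep in each direction turns $Q$ into $\RF Q$ by raising coordinates under exactly this condition. This proves the first claim.

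For the second, we may assume that $Q$ is positive. Let $|i-j|=1$ and $r=Q_i/Q_j\in[\frac18,8]$. The function $f'$ is bounded and Lipschitz, so $f(rs)\le f(r)+rf'(r)(s-1)+K(\sqrt s-1)^2$ for all $s\ge0$. Therefore
\[
F(Q_jp_j,Q_ip_i)\le F(Q_j,Q_i)p_j+Q_if'(r)(p_i-p_j)+KQ_j(\sqrt{p_i}-\sqrt{p_j})^2 .
\]
We integrate and use \eqref{eq:p}. The $j$th summand of $\Psi(Q)$, which is at least $Q_j$, gets multiplied by at most $e^{R-\gamma_j/2}+K\omega_j$. This is at most $e^R(1-c\gamma_j)+K\epsilon\sqrt{\gamma_j}+K\epsilon^2\le e^{R+K\epsilon^2}$. Now apply the first claim.
\end{proof}

\subsection{A Smoothed Minimum over the Orders}\label{sec:potential}
For $\ell\in\mathbb R^{J+1}$, let $\phi(\ell)=\min_\pi(\pi\cdot\ell+|\pi|^2)$, where $\pi$ ranges over probability vectors and $|\cdot|$ is the Euclidean norm. The function $\phi$ is nondecreasing, commutes with adding a constant to all coordinates, and lies between $\min_j\ell_j$ and $\min_j\ell_j+1$.

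The minimizer is $\pi_j=\frac12(0\vee(\mu-\ell_j))$ for some $\mu\le\min_j\ell_j+2$. The same $\pi$ is optimal for $\ell\wedge\mu$, with the same value. Since the objective exceeds its minimum by at least $|\pi'-\pi|^2$ at any other $\pi'$, we have
\begin{equation}\label{eq:smooth}
\phi((\ell\wedge\mu)+\xi)\ge\phi(\ell)+\pi\cdot\xi-\tfrac14|\xi|^2\qquad\forall\xi .
\end{equation}

For $z>0$ and a positive balanced $Q$, define
\[
\Phi_\Lambda(z,Q)=e^{\phi(\ell)},\qquad \ell_j=\beta_j\ln z+(1-\beta_j)\ln Q_j+\Lambda(\beta_j-\alpha)^2 .
\]
Put $\Phi_\Lambda(z,Q)=0$ if $z=0$ or $Q=0$.

\begin{lemma}\label{lem:potential}
If $\epsilon\le c$, $\Lambda\ge16J^2$, and $Q$ is balanced, then for every input $x$ and $w=e^EW(x)$,
\[
\int\Phi_{\Lambda-\lambda}(zw,\RF(Qp))\ge e^{-K\epsilon^2}\Phi_\Lambda(z,Q).
\]
\end{lemma}
\begin{proof}
We may assume that $z$ and $Q$ are positive and that $\epsilon\le(a\wedge(1-b))/4$. Let $j$ minimize $\ell_j$. The second differences of $(1-\beta_i)\ln Q_i$ are at most $2\ln8$ in absolute value, so those of $\ell$ are at least $27$. Hence
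\begin{equation}\label{eq:far}
\ell_i\ge\ell_j+6k^2\ge\mu+k^2+2k\ln8\qquad\text{if }k=|i-j|\ge2 .
\end{equation}
In particular, $\pi$ is supported on $\mathcal J=\{i:|i-j|\le1\}$.

Let $d=d_{j-1}+d_j$. For $i\in\mathcal J$, let $\tilde\nu_i=\nu_i+Ad$, so that $\tilde\nu_i\le p_i$. These densities vanish together. We work at an output where they and $w$ are positive. There we let $\ell'$ be the vector defining $\Phi_{\Lambda-\lambda}(zw,\RF(Qp))$, and put
\[
u=\ln(w/\tilde\nu_j),\qquad \eta_i=\beta_i\ln w+(1-\beta_i)\ln\tilde\nu_i-\lambda(\beta_i-\alpha)^2\quad(i\in\mathcal J).
\]
For $i\in\mathcal J$, we have $\ell'_i\ge\ell_i+\eta_i$. For $k=|i-j|\ge2$, we have $(\RF(Qp))_i\ge8^{-k}Q_j\tilde\nu_j\ge8^{-2k}Q_i\tilde\nu_j$. Together with \eqref{eq:far}, this gives
\[
\ell'_i\ge\ell_i+\eta_j-2k\ln8-k\epsilon(|u|+2)\ge\mu+\eta_j-\tfrac14\epsilon^2(|u|+2)^2 .
\]
Let $\xi_i=\eta_i-\eta_j$ on $\mathcal J$ and $\xi_i=0$ elsewhere. Then \eqref{eq:smooth} implies
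\begin{equation}\label{eq:step}
\phi(\ell')-\phi(\ell)\ge\sum\nolimits_i\pi_i\eta_i-\tfrac14\epsilon^2(|u|+2)^2-\tfrac14|\xi|^2 .
\end{equation}

For $i\in\mathcal J$, we have $|\sqrt{\tilde\nu_i}-\sqrt{\tilde\nu_j}|\le\sqrt d$. Hence $|\ln(\tilde\nu_i/\tilde\nu_j)|\le2\sqrt{d/(\tilde\nu_i\wedge\tilde\nu_j)}\le1$. Since $|\xi_i|\le\epsilon(|u|+2)+|\ln(\tilde\nu_i/\tilde\nu_j)|$, it follows that
\begin{equation}\label{eq:xi}
|\xi|^2\le4\epsilon^2(|u|+2)^2+120\,d/\max\nolimits_{i\in\mathcal J}\tilde\nu_i .
\end{equation}

Suppose first that $\beta_j\notin[\frac a2,\frac{1+b}2]$. Then all $\beta_i$ with $i\in\mathcal J$ have the same projection on $[a,b]$, and $d=0$. Let $v$ be the tilted measure of that order. By Jensen's inequality, \eqref{eq:step}, and \eqref{eq:xi},
\[
\ln\int e^{\phi(\ell')-\phi(\ell)}\ge\sum\nolimits_i\pi_i\EX_v[\eta_i-\ln v]-K\epsilon^2\EX_v[1+u^2].
\]
The sum is nonnegative by \eqref{eq:drift}, and $\EX_vu^2\le K$. This proves the lemma in this case.

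Otherwise $\beta_i\in[\frac a4,\frac{3+b}4]$ for $i\in\mathcal J$. Hoeffding's lemma gives $\sum\pi_i\eta_i\ge\ln\sum\pi_ie^{\eta_i}-\frac14|\xi|^2$. So \eqref{eq:step} and \eqref{eq:xi} imply
\[
e^{\phi(\ell')-\phi(\ell)}\ge e^{-K\epsilon^2(1+u^2)}\sum\nolimits_i\pi_ie^{\eta_i-60d/\tilde\nu_i}.
\]
The enlargement of the centers pays for the last term in the exponent. Indeed, $(1-\beta_i)A\ge60$ and $\tilde\nu_ie^{-Ad/\tilde\nu_i}\ge\tilde\nu_i-Ad=\nu_i$. Thus
\[
e^{\eta_i-60d/\tilde\nu_i}\ge h_i:=w^{\beta_i}\nu_i^{1-\beta_i}e^{-\lambda(\beta_i-\alpha)^2}.
\]
We have $\int h_i\ge1$ by \eqref{eq:drift}, and $(1+u^2)h_i\le K(w+\tilde\nu_j)$ by \eqref{eq:moment}. Moreover, $h_i$ vanishes at the outputs we excluded. Using $e^{-s}\ge1-s$ and integrating, we obtain $\int e^{\phi(\ell')-\phi(\ell)}\ge1-K\epsilon^2$.
\end{proof}

\subsection{A Non-asymptotic SPB for Product Channels with Feedback}\label{sec:induction}
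\begin{lemma}\label{lem:feedback}
Let $(R,E)$ be admissible, let $\lambda$ satisfy \eqref{eq:lambda}, and let $\Lambda_0$ exceed a suitable constant. Put
\[
\Gamma=K\Big(\Lambda_0+\sum\nolimits_{t=1}^n\frac1{\Lambda_0+\lambda t}\Big).
\]
Then every length $n$ code with feedback and $M/L\ge e^{nR+\Gamma}$ has $\Pe\ge e^{-nE-\Gamma}$.
\end{lemma}
\begin{proof}
Let $\Lambda_t=\Lambda_0+\lambda t$, and let $J_t$ be the largest power of two with $16J_t^2\le\Lambda_t$. Then $J_t^{-2}\le64/\Lambda_t$ and $J_t/J_{t-1}\in\{1,2\}$. Put $\Gamma_0=\Lambda_0+1$ and $\Gamma_t=\Gamma_{t-1}+K/\Lambda_t+\ln(J_t/J_{t-1})$.

We prove the following by induction on $t$. For every length $t$ code with feedback, all $z_m\ge0$, and every balanced $Q$ on the grid of spacing $1/J_t$,
\begin{equation}\label{eq:induct}
e^{tE}\sum\nolimits_mz_mP_m+Le^{tR+\Gamma_t}\Psi(Q)\ge e^{-\Gamma_t}\sum\nolimits_m\Phi_{\Lambda_t}(z_m,Q).
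\end{equation}

For $t=0$ the list is fixed, so the left side is at least $\sum_m(z_m\wedge Q_0)$. The coordinates $j=0$ and $j=J_0$ show that $\Phi_{\Lambda_0}(z,Q)\le e^{\Lambda_0+1}(z\wedge Q_0)$. Thus \eqref{eq:induct} holds.

Let $t\ge1$, let $x_m$ be the first input of message $m$, and put $w_m=e^EW(x_m)$. Take densities with respect to a measure dominating the finitely many $w_m$ and $p_j$. Fixing the first output $y$ leaves a code of length $t-1$. Its error probabilities $P_m(y)$ satisfy $\int w_m(y)P_m(y)=e^EP_m$. We apply the induction hypothesis to this code with $z_mw_m(y)$ and $\RF(Qp(y))$.

If $J_{t-1}<J_t$, we first delete the odd coordinates of $\RF(Qp(y))$ and apply $\RF$ on the coarser grid. Neither operation decreases $\Phi$. By Lemma \ref{lem:mass} and $\sum Q_j\le\Psi\le2\sum Q_j$, together they at most double $\Psi$. Integrating over $y$ and using Lemmas \ref{lem:mass} and \ref{lem:potential}, we obtain \eqref{eq:induct}.

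Finally, take $t=n$ and set all $z_m$ and $Q_j$ equal to one. Then $\Phi\ge1$ and $\Psi\le2(J_n+1)$, so
\[
e^{nE}\Pe+2(J_n+1)\tfrac LMe^{nR+\Gamma_n}\ge e^{-\Gamma_n}.
\]
Since $\ln J_n\le\ln\Lambda_n\le\Lambda_0+2\sum_t1/\Lambda_t$, we have $2\Gamma_n+\ln(4J_n+4)\le\Gamma$ for a suitable $K$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
For small $s>0$, the pair $(R-s,\Esp(R)+\frac{1-a}as)$ is admissible with parameters $\delta/2$ and $B+1$. On $[a,b]$, its gap function is at least that of $(R,\Esp(R))$. We apply Lemma \ref{lem:feedback} to this pair with $s=\Gamma/n$, and obtain $\Pe\ge e^{-n\Esp(R)-\Gamma/a}$.

In general we take $\lambda=0$ and $\Lambda_0=\sqrt n$, so that $\Gamma\le K\sqrt n$. At a regular rate we take $\lambda$ and $\Lambda_0$ to be positive constants, so that $\Gamma\le K\ln n$.
\end{proof}

\subsection{Extensions and Comparisons}
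The functions $\Phi$ and $\Psi$ do not depend on the channel. So Lemma \ref{lem:feedback} with $\lambda=0$ also holds for non-stationary channels in which each $W_t$ has its own admissible pair $(R_t,E_t)$ with common parameters. One replaces $nR$ and $nE$ by $\sum_tR_t$ and $\sum_tE_t$.

The earlier proofs \cite{A78,NB,NE} choose the order once per subblock and pay for each choice. We use no subblocks. We also take densities of only finitely many measures at a time, which avoids the measurability issues that confined \cite{NB} to discrete channels.

Several of our devices are adapted from other areas. The operator $\RF$ resembles the weight sharing of Herbster and Warmuth \cite{HW}, and $\Psi$ is a Burkholder-type function \cite{Burkholder} for a maximal inequality. The function $\phi$ is a standard smoothing of the minimum \cite{Nesterov}. Steering the order by a potential is in the spirit of Blackwell's approachability theorem \cite{Blackwell}.

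\section{Tightness of the Bounds}\label{sec:tight}
In this section the constants may depend on the channel, and all codes have $M=\lceil e^{nR}\rceil$ and $L=1$.

\begin{theorem}\label{thm:tight}
There are a channel with six output letters and an admissible rate $R$ such that, for all large $n$:
\begin{enumerate}[(a)]
\item some code without feedback has $\Pe\le K(\ln n)^\rho\,n^{-1/2-\rho}e^{-n\Esp(R)}$;
\item some code with feedback has $\Pe\le e^{-n\Esp(R)-c\sqrt n}$.
\end{enumerate}
Furthermore:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item for every $\tau>0$, there are a discrete channel and a regular rate with $\rho=\frac13$ at which codes with feedback achieve $\Pe\le Kn^{-\tau}e^{-n\Esp(R)}$.
\end{enumerate}
\end{theorem}
Thus the prefactor $n^{-(1+\rho)/2}$ can fail at irregular rates, and feedback can improve on it by any power of $n$ even at regular ones. The scheme in (c) is a fixed rate relative of the timid/bold coding of Wagner, Shende, and Altu\u{g} \cite{WSA}. That controlling the variance changes the polynomial decay of a martingale's hitting probabilities is known from \cite{GPZ,AZ}.

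\subsection{The Channels}
Let $q$ be uniform on $\mathbb Z_k$, and let $\ent$ denote entropy. A \emph{mode of order $\beta$} for $(R,E)$ is a distribution $v$ on $\mathbb Z_k$, not uniform on its support, such that
\[
\ent(v)=\ln k-R,\qquad \ln\sum v^{1/\beta}+\tfrac{1-\beta}\beta\ent(v)=E .
\]
Its noise distribution $w$ is proportional to $v^{1/\beta}$, and its \emph{score} is $\zeta=(\ln v+\ent(v))/\beta$. The score is centered under $v$, and
\begin{equation}\label{eq:mode}
v=e^Rq\,e^{\beta\zeta},\qquad e^Ew=e^Rq\,e^\zeta,\qquad \int(e^Ew)^{\beta'}(e^Rq)^{1-\beta'}=\EX_ve^{(\beta'-\beta)\zeta}\ge e^{c(\beta'-\beta)^2}
\end{equation}
for $\beta'\in(0,1)$. In particular, $E=\ln\EX_ve^{(1-\beta)\zeta}>0$.

In our channels, an input consists of a mode and a shift in $\mathbb Z_k$. The output is the shift plus noise drawn from the $w$ of that mode. With a single mode, $q$ is the center by symmetry and uniqueness. So by \eqref{eq:mode}, the gap function of $(R,E)$ is at most zero at the order of each available mode.

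Let $\alpha=\frac34$ and $v^\circ=(\frac12,\frac13,\frac16)$. The functions $1$, $\ln x$, and $x^{1/3}$ are linearly independent on any three positive points. Hence $v\mapsto(\ent(v),\sum v^{1/\alpha})$ is a local diffeomorphism at $v^\circ$. In both examples, $(R,E)$ is chosen so that $v^\circ$ is a mode of order $\alpha$.

\emph{The channel for (a) and (b).} Let $k=3$. By the implicit function theorem, there is a continuous family of modes $v_\beta$ close to $v^\circ$, one for each order $\beta$ in an interval $I=[\alpha-\eta,\alpha+\eta]$ with $\eta\le\frac18$. In mode $\beta$, the channel also outputs an independent bit, whose distribution $b_\beta$ has mean $\frac12+\chi(\beta-\alpha)$. Here $\chi>0$ is small.

Given $\beta'\in(0,1)$, let $\beta''$ be the nearest point of $I$, and use $q\otimes b_{\beta''}$ in \eqref{eq:radius}. For mode $\beta$, the bit multiplies the integral in \eqref{eq:mode} by at least $e^{-K\chi^2(\beta-\beta')^2}$. So for small $\chi$, the gap function vanishes on $I$ and is positive elsewhere. Thus $\Esp(R)=E$ and $\rho=\frac{1-\beta_1}{\beta_1}$, where $\beta_1=\alpha-\eta$. The transition probabilities are bounded away from zero, so $\lim_{\beta\downarrow0}C_\beta=0<R$, and $R$ is admissible.

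\emph{The channel for (c).} Let $k$ be large. There are two modes, both of order $\alpha$. The \emph{timid} mode is $v^\circ$, padded with zeros. The \emph{bold} mode spreads a mass $\theta=(\ln k)^{-3/2}$ uniformly over the other $k-3$ points, and puts $(1-\theta)\tilde v$ on the first three.

As $k\to\infty$, its entropy and its value of $\sum v^{1/\alpha}$ differ from those of $\tilde v$ by $o(1)$. So some $\tilde v$ near $v^\circ$ makes both equal to those of $v^\circ$. The variance of the bold score is of order $\theta\ln^2k$, which tends to infinity. The variance of the timid score does not depend on $k$. By \eqref{eq:mode}, $\Esp(R)=E$ and \eqref{eq:regular} holds. The rate is admissible because $\lim_{\beta\downarrow0}C_\beta\le\ln\frac k3<R$.

\subsection{The Codes}
Each message is given independent uniform shifts. Subtracting them from the outputs gives the noise sequence that this message would imply, and $z_t$ denotes the sum of the first $t$ scores of that sequence. For a message that was not sent, the implied noise is i.i.d.\ uniform and independent of everything determined by the transmitted message.

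\begin{proof}[Proof of Theorem \ref{thm:tight}(a)]
Each codeword uses a single mode, with $\beta$ drawn uniformly from $[\beta_1,\beta_1+1/\ln n]$. Let $\Delta_\beta$ be $n$ times the divergence from the empirical distribution of the bits to $b_\beta$. The decoder maximizes $z_n-\Delta_\beta$.

Under $v_\beta^{\otimes n}$, the sum $z_n$ falls in any unit interval with probability at most $K/\sqrt n$, by the Berry--Esseen theorem. So \eqref{eq:mode} gives $e^{nR}q^{\otimes n}(z_n\ge s)\le Kn^{-1/2}e^{-\beta s}$ for all $s$.

Define $s_0$ by $e^{\beta_1s_0}=\frac{\ln n}n$. Then $e^{-\beta s}\le Ke^{-\beta_1s}$ for $s\ge s_0$. By Pinsker's inequality, the average of $e^{-\beta_1\Delta_\beta}$ over $\beta$ is at most $K\ln n/\sqrt n$, whatever the bits are. Hence the probability that some wrong codeword reaches a value $s\ge s_0$ is at most $Ke^{-\beta_1(s-s_0)}$.

Put $y=z_n-\Delta_\beta-s_0$ for the transmitted codeword. Given its mode and the bits, \eqref{eq:mode} bounds the error probability by
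\[
Ke^{-nE}e^{(1-\beta)(s_0+\Delta_\beta)}\,\EX_{v_\beta^{\otimes n}}\big[e^{(1-\beta)y}\wedge e^{-(\beta+\beta_1-1)y}\big].
\]
The expectation is at most $K/\sqrt n$, because $\beta_1\ge\frac58$. The Chernoff bound gives $\Pr(\Delta_\beta\ge s)\le2e^{-s}$, so $e^{(1-\beta)\Delta_\beta}$ has bounded mean. Finally, $e^{(1-\beta)s_0}\le K(\ln n/n)^\rho$.
\end{proof}

With feedback, each message chooses its next mode as a function of the time and its own current score. The decoder maximizes $z_n$ and ignores the bits. Let
\[
\mathcal I=e^{nR}\,\EX_{q^{\otimes n}}\big[e^{z_n}\wedge e^{z_n/2}\big]=e^{nR}\,\EX_{q^{\otimes n}}\big[e^{\alpha z_n-|z_n|/4}\big].
\]
If $\mathcal I\le1$, then some wrong message reaches a score $s\ge0$ with probability at most $e^{-s/2}$. By \eqref{eq:mode}, the true noise sequence has density $e^{z_n+nR-nE}$ with respect to $q^{\otimes n}$. Therefore the ensemble average of $\Pe$ is at most
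\begin{equation}\label{eq:rc}
\EX\big[1\wedge e^{-z_n/2}\big]=e^{-nE}\mathcal I .
\end{equation}
In the remaining two proofs, $t$ counts the channel uses that are left.

\begin{proof}[Proof of Theorem \ref{thm:tight}(b)]
For a small $c_0>0$, let
\[
G_t(z)=\eta\big(1-\tfrac t{2n}\big)\big(\sqrt{z^2+n}-\sqrt n\big)+c_0t/\sqrt n,\qquad \Xi_t(z)=e^{\alpha z-G_t(z)}.
\]
At score $z$, use the mode of order $\beta=\alpha-G'(z)\in I$, where $G=G_{t-1}$. By \eqref{eq:mode},
\[
e^R\,\EX_q\,\Xi_{t-1}(z+\zeta)=\Xi_{t-1}(z)\,\EX_{v_\beta}e^{-[G(z+\zeta)-G(z)-G'(z)\zeta]}.
\]
By convexity, the last expectation is at most one. If $|z|\le\sqrt n$, it is at most $e^{-c/\sqrt n}$, since $G''\ge c/\sqrt n$ nearby and $\zeta$ is bounded with variance at least $c$.

For small $c_0$, the difference $G_t-G_{t-1}$ is at most $c_0/\sqrt n$ everywhere, and it is nonpositive for $|z|\ge\sqrt n$. Thus $e^R\EX_q\Xi_{t-1}(z+\zeta)\le\Xi_t(z)$. Since $G_0(z)\le|z|/4$, we get $\mathcal I\le\Xi_n(0)=e^{-c_0\sqrt n}$. Now apply \eqref{eq:rc}.
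\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}(c)]
Both modes have order $\alpha$. So $\mathcal I=\EX e^{-|z_n|/4}$, where each step is drawn from the $v$ of the chosen mode.

Choose a smooth, even, positive function $f$ such that $f(u)=1+\frac1{\tau+2}-u^2$ on $[-1,1]$ and $uf'(u)\le-(2\tau+2)f(u)$ for $|u|\ge1$, with equality for $|u|\ge2$. This is possible because $f'(1)=-(2\tau+4)f(1)$. Put $T=T_0+\Lambda t$, $u=z/\sqrt T$, and $\Xi_t(z)=T^{-\tau}f(u)$.

For a bounded centered step $\zeta$ of variance $\sigma^2$, Taylor's theorem gives, uniformly in $z$,
\[
\EX\,\Xi_{t-1}(z+\zeta)-\Xi_t(z)=T^{-\tau-1}\Big[\Lambda\big(\tau f+\tfrac u2f'\big)+\tfrac{\sigma^2}2f''+O(T^{-1/2})f\Big].
\]
For $|u|\ge1$, use the timid mode. The first two terms in the bracket then add up to at most $-f$ if $\Lambda$ is large, because $f''/f$ is bounded. This choice of $\Lambda$ does not depend on $k$. For $|u|<1$, use the bold mode. The two terms then add up to at most $2\Lambda\tau-\sigma^2$, which is below $-2\le-f$ if $k$ is large.

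Finally, choose $T_0$ large enough to make the bracket negative everywhere. Since $e^{-|z|/4}\le K\Xi_0(z)$, we get $\mathcal I\le K\Xi_n(0)\le Kn^{-\tau}$. Now apply \eqref{eq:rc}.
\end{proof}

\section{Discussion}\label{sec:discussion}
The prefactor of the SPB is governed by how fast the gap function grows away from its zeros. Quadratic growth gives the classical order without feedback and a polynomial order with feedback. A gap function that vanishes on an interval can cost a further factor of about $n^{-\rho/2}$ without feedback, and a factor $e^{-c\sqrt n}$ with feedback.

Three questions are not settled here. First, the channel in Theorem \ref{thm:tight}(a,b) has infinitely many inputs, so we have not determined the behavior of discrete channels at their finitely many irregular rates. Second, on singular discrete channels the best known achievable prefactor is $n^{-1/2}$ \cite{AWrc}, and \eqref{eq:sharp} does not match it. Third, Theorem \ref{thm:tight}(c) shows that the degree of the polynomial in Theorem \ref{thm:feedback} cannot be bounded in terms of $\rho$ alone, but we have not determined its optimal value for a given channel.

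\begin{thebibliography}{99}
\bibitem{AWrc} Y.~Altu\u{g} and A.~B. Wagner. Refinement of the random coding bound. \emph{IEEE Trans. Inf. Theory}, 60(10):6005--6023, 2014. Theorem numbers refer to arXiv:1312.6875.
\bibitem{AWsp} Y.~Altu\u{g} and A.~B. Wagner. Refinement of the sphere-packing bound: Asymmetric channels. \emph{IEEE Trans. Inf. Theory}, 60(3):1592--1614, 2014.
\bibitem{AWsym} Y.~Altu\u{g} and A.~B. Wagner. On exact asymptotics of the error probability in channel coding: Symmetric channels. \emph{IEEE Trans. Inf. Theory}, 67(2), 2021.
\bibitem{AZ} S.~N. Armstrong and O.~Zeitouni. Local asymptotics for controlled martingales. \emph{Ann. Appl. Probab.}, 26(3), 2016.
\bibitem{A69} U.~Augustin. Error estimates for low rate codes. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, 14(1):61--88, 1969.
\bibitem{A78} U.~Augustin. \emph{Noisy Channels}. Habilitation thesis, Universit\"at Erlangen-N\"urnberg, 1978.
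\bibitem{Blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6(1):1--8, 1956.
\bibitem{Burkholder} D.~L. Burkholder. Explorations in martingale theory and its applications. In \emph{Lecture Notes in Math.} 1464. Springer, 1991.
\bibitem{D62} R.~L. Dobrushin. An asymptotic bound for the probability error of information transmission through a channel without memory using the feedback. \emph{Problemy Kibernetiki}, 8:161--168, 1962.
\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{GPZ} O.~Gurel-Gurevich, Y.~Peres, and O.~Zeitouni. Localization for controlled random walks and martingales. \emph{Electron. Commun. Probab.}, 19, 2014.
\bibitem{H68} E.~A. Haroutunian. Estimates of the error probability exponent for a semicontinuous memoryless channel. \emph{Probl. Inf. Transm.}, 4(4):37--48, 1968.
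\bibitem{H77} E.~A. Haroutunian. Lower bound for error probability in channels with feedback. \emph{Probl. Inf. Transm.}, 13(2):36--44, 1977.
\bibitem{HW} M.~Herbster and M.~K. Warmuth. Tracking the best expert. \emph{Machine Learning}, 32:151--178, 1998.
\bibitem{NA} B.~Nakibo\u{g}lu. The R\'enyi capacity and center. \emph{IEEE Trans. Inf. Theory}, 65(2):841--860, 2019.
\bibitem{NB} B.~Nakibo\u{g}lu. The sphere packing bound via Augustin's method. \emph{IEEE Trans. Inf. Theory}, 65(2), 2019. arXiv:1611.06924.
\bibitem{NE} B.~Nakibo\u{g}lu. The sphere packing bound for DSPCs with feedback \`a la Augustin. \emph{IEEE Trans. Commun.}, 2019. arXiv:1806.11531.
\bibitem{N20} B.~Nakibo\u{g}lu. A simple derivation of the refined sphere packing bound under certain symmetry hypotheses. \emph{Turkish J. Math.}, 44:919--948, 2020.
\bibitem{Nesterov} Yu.~Nesterov. Smooth minimization of non-smooth functions. \emph{Math. Program.}, 103:127--152, 2005.
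\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u. Channel coding rate in the finite blocklength regime. \emph{IEEE Trans. Inf. Theory}, 56(5):2307--2359, 2010.
\bibitem{SGB} C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp. Lower bounds to error probability for coding on discrete memoryless channels. I. \emph{Information and Control}, 10(1):65--103, 1967.
\bibitem{Shtarkov} Yu.~M. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inf. Transm.}, 23(3), 1987.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan. A tight upper bound for the third-order asymptotics for most discrete memoryless channels. \emph{IEEE Trans. Inf. Theory}, 59(11):7041--7051, 2013.
\bibitem{WSA} A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}. A new method for employing feedback to improve coding performance. \emph{IEEE Trans. Inf. Theory}, 66(11), 2020. arXiv:1908.11428.
\bibitem{Wilkie} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9(4):1051--1094, 1996.
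\end{thebibliography}
\end{document}
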